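# Bi-Lipschitz decomposition without density assumptions, with an optimal bound on the number of pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate proved that a Lipschitz map on a space of finite Hausdorff measure splits into countably many bi-Lipschitz pieces under a David-type condition, which requires the target to have positive lower density. We remove the density and finiteness assumptions and allow an arbitrary measure on the target. Up to passing to an equivalent measure, our condition is also necessary. We then prove a quantitative version without Ahlfors regularity: $K$ pieces with a fixed bi-Lipschitz constant leave an error $O(1/\log K)$, and this rate is optimal. The method also gives a short proof of a strengthened David–Semmes theorem.

## 1. Introduction

### Known results

The best qualitative result I know of is due to Bate [1], following Bate and Li [2].

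**Theorem (Bate).** *Let $f:X\to Y$ be a Lipschitz map of complete metric spaces, with $\mathcal H^s(X)<\infty$. Suppose that for $\mathcal H^s$-a.e. $x$ there is $\lambda_x\in(0,1]$ with*
$$\limsup_{r\to0}\frac{\mathcal H^s\big(B(f(x),\lambda_xr)\setminus f(B(x,r))\big)}{(2\lambda_xr)^s}<\frac12\Theta^s_*(Y,f(x)).\tag{1}$$
*Then, up to an $\mathcal H^s$-null set, $X$ is a countable union of Borel sets on which $f$ is bi-Lipschitz.*

Condition (1) forces positive lower density. Bate and Weigt [3] later removed a lower density hypothesis from the rectifiability criterion of [2], by showing that it holds automatically there. Li and Schul [11] showed that, among spaces of positive lower density, only rectifiable spaces admit bi-Lipschitz decompositions of all Lipschitz maps on their subsets. Neither result weakens (1).

The quantitative counterpart is due to David [5] and Semmes [12, Theorem 10.1]. We follow the formulation in [6, §§1.2–1.3]. Let $X$ be complete and Ahlfors $s$-regular, and write $|A|=\mathcal H^s(A)$. Fix nested Borel partitions of $X$ into *$j$-cubes*, $j\le0$, with the following standard properties:

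- each $j$-cube $Q$ has $\operatorname{diam}Q\le C_02^j$ and $C_0^{-1}2^{js}\le|Q|\le C_02^{js}$;
- for $0<\tau\le1$, the points within $\tau2^j$ of both $Q$ and $X\setminus Q$ have measure at most $C_0\tau^{1/C_0}|Q|$.

Let $U_j(x)$ be the union of the $j$-cubes meeting $B(x,\Lambda2^j)$. For a Lipschitz map $f$ on a $0$-cube $Q_0$, put $\theta(A)=|f(A)|/|A|$. *David's condition* asks that for all $\kappa,\gamma>0$ there be $\Lambda,\eta>0$ such that, whenever $U=U_j(x)\subset Q_0$ and $\theta(U)\ge\gamma$, either

- **(i)** $f(U)\supset B(f(x),\kappa2^j)$, or
- **(ii)** $\theta(R)\ge(1+2\eta)\theta(U)$ for some $j$-cube $R\subset U$.

The David–Semmes theorem then splits $Q_0$, for each $\alpha>0$, into a controlled number of uniformly bi-Lipschitz pieces and a set whose image has measure at most $\alpha|Q_0|$. It is known that covering most of the ball in (i) suffices; see the discussion in [2].

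### New results

Unless stated otherwise:

- $(Y,\rho)$ is complete and separable, and $(X,d)$ is a Borel subset of a complete separable metric space;
- $f:X\to Y$ is Lipschitz;
- $\nu$ is **any** Borel measure on $Y$ that is finite on bounded sets, extended to an outer measure.

Balls are closed. Images of Borel sets are analytic, hence measurable. The multiplicity $N(y)=\#f^{-1}(y)$ is also measurable.

Call $Z\subset X$ *negligible* if $\nu(f(Z))=0$. Call $E\subset X$ *decomposable* if, up to a negligible set, it is covered by countably many closed sets on which $f$ is bi-Lipschitz. For $b\ge1$ put
$$\Delta_b(x)=\inf_{C>0}\ \limsup_{t\to0}\frac{\nu\big(B(f(x),bt)\setminus f(B(x,Ct))\big)}{\nu(B(f(x),t))},$$
with $\Delta_b(x)=\infty$ if $f(x)\notin\operatorname{spt}\nu$. Our condition is
$$\Delta_1(x)<\tfrac12\quad\text{and}\quad\Delta_b(x)<\infty\ \text{ for some }b>2.\tag{M}$$
Its second half is automatic if $\nu$ is pointwise doubling at $f(x)$. However, (M) does not imply doubling: a Lipschitz quotient map satisfies it over the support of every $\nu$.

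**Theorem A.**

(a) *The set of points that satisfy (M) and are isolated in their fibre is decomposable. If $Y=\mathbb R^n$, then "$b>2$" may be replaced by "$b>1$".*

(b) *Conversely, let $E$ be decomposable. Then, for some finite measure with the same null sets as $\nu$, we have $\Delta_b(x)=0$ for all $b$ and all $x\in E$ outside a negligible set.*

Thus, when almost every fibre is discrete, $X$ is decomposable **if and only if** (M) holds outside a negligible set for some measure equivalent to $\nu$.

**Corollary.** *Bate's theorem remains true when (1) is replaced by the following weaker condition: $f(x)$ has a neighbourhood of finite $\mathcal H^s$ measure, the upper density $\Theta^{*,s}(Y,f(x))$ is positive, and (M) holds for $\nu=\mathcal H^s$.*

Unlike positive lower density, positive upper density holds almost everywhere on every set of finite $\mathcal H^s$ measure.

For the quantitative results fix $0<\varepsilon<\frac12$, $D\ge1$, $1<b\le3$ and $\lambda>0$. A measurable set $I\subset Y$ *dominates* $(y,T)$ if, for all $0<t\le T$,
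$$\nu(B(y,t)\setminus I)\le(\tfrac12-\varepsilon)\nu(B(y,t)),\qquad \nu(B(y,bt)\setminus I)\le D\,\nu(B(y,t)).$$
A point $x$ is *good at scale $r$* if $f(B(x,r))$ dominates $(f(x),\lambda r)$. Define the *excess multiplicity*
$$\mathcal E=\int_Y(N-1)_+\,d\nu .$$

**Theorem B.** *Let every point of $E\subset X$ be good at all scales $r\le\operatorname{diam}E$. Suppose that $f(E)$ or $E$ is doubling as a metric space. Then for every integer $K\ge2$ there are relatively Borel sets $E_1,\dots,E_K\subset E$ such that*
$$\rho(f(x),f(x'))\ge c\,\varepsilon\lambda\,d(x,x')\qquad(x,x'\in E_k)$$
*and*
$$\nu\Big(f\Big(E\setminus\bigcup_kE_k\Big)\Big)\le\frac{C\,\mathcal E}{\log K}.$$
*Here $c=c(b,D)>0$. The constant $C$ depends only on $b,D,\varepsilon$ and the doubling constant, and also on $\operatorname{Lip}(f)/\lambda$ if the doubling of $E$ is used.*

For example, take $Y=\mathbb R^n$ and $\nu=\mathcal H^n$. The only hypothesis is then that $f(B(x,r))$ covers a proportion $\frac12+\varepsilon$ of $B(f(x),\lambda r)$. We have $\mathcal E\le\operatorname{Lip}(f)^n\mathcal H^n(X)$, and $X$ need be neither Ahlfors regular nor doubling.

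**Theorem C.** *Let $Q_0$ be a $0$-cube in a complete Ahlfors regular space. Let $f:Q_0\to Y$ be $1$-Lipschitz with $\nu(f(A))\le|A|$ for all Borel $A$, and put $\theta(A)=\nu(f(A))/|A|$. Fix $\Lambda>0$ and $\gamma,\eta\in(0,1]$. Suppose that whenever $U=U_j(x)\subset Q_0$ and $\theta(U)\ge\gamma$, either $f(U)$ dominates $(f(x),2^j)$ or (ii) holds.*

*Then for every $K\ge2$ there are Borel sets $E_1,\dots,E_K$ on which $f$ is $C$-bi-Lipschitz, with*
$$\nu\Big(f\Big(Q_0\setminus\bigcup_kE_k\Big)\Big)\le\Big(C_1\gamma+\frac{C}{\gamma^2\eta^2\log K}\Big)|Q_0|.$$
*Here $C_1$ depends only on $s$ and the regularity and cube constants, and $C$ depends in addition on $\Lambda,\varepsilon,b,D$.*

This contains the David–Semmes theorem. Rescale so that $f$ is $1$-Lipschitz, let $Y$ be the completion of $f(Q_0)$, and take $\nu=\mathcal H^s|_{f(Q_0)}$. Then (i) with $\kappa=3$ implies domination.

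Section 6 proves the following sharpness statements.

- In (M), "$<\frac12$" cannot be replaced by "$\le\frac12$".
- The second half of (M) cannot be dropped, even for Hausdorff measure on a subset of $\mathbb R$. So the obvious density-free version of Bate's theorem is false.
- In general spaces, the number $2$ in (M) cannot be lowered.
- In Theorem B, the rate $1/\log K$ is optimal, whatever bi-Lipschitz constant is allowed, and the doubling hypothesis cannot be dropped.

I do not decide the endpoint $b=2$, and I claim no optimality for the bound in Theorem C.

**Sources of the ideas.** That collapsed pairs force overlapping images is David's idea, and the use of finite fibres comes from [1]. For injective maps and doubling measures, Theorem A is close to the classical Lusin property of approximately Lipschitz functions [8, 3.1.8], [7]. Lemma 3 is a variant of the linear bound for well-separated pair decompositions [4]. Lemma 5 uses the random deletion proof of Hansel's lemma [9] in place of Jones's coding argument [10].

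## 2. Dominating sets overlap

The next lemma replaces density bounds. If two dominating sets barely overlap, the measure is forced to be doubling at that scale. There is then a thin annulus, and two majorities must meet after all.

**Lemma 1.** *Let $1\le a<b$. There are $H=H(a,b,D)\ge1$ and $\delta\in(0,\frac1{20}]$, with $\delta\ge c(a,b,D)\varepsilon$, such that the following holds. Suppose that $I$ dominates $(y,T)$, that $I'$ dominates $(y',T)$, and that $\rho(y,y')\le\delta T$. Then, with $O=I\cap I'$, some $t\in[T/10,T]$ satisfies*
$$\nu(B(y,at)\setminus O)\le\frac H\varepsilon\,\nu(B(y,t)\cap O).$$

*Proof.* Let $q=\sqrt{b/a}$ and let $m$ be the least integer with $q^m\ge10$. Set
$$H=(4D)^m,\qquad n=\lfloor\varepsilon^{-1}\log H\rfloor+1,\qquad \delta=\min\Big\{\frac{1-1/q}{20},\frac1{4n}\Big\},\qquad h=\delta T.$$
Write $u(t)=\nu(B(y,t)\setminus O)$ and $w(t)=\nu(B(y,t)\cap O)$.

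Let $t\in[T/10,T]$. Then $t-2h\ge t/q$, and
$$B(y,t-2h)\subset B(y',t-h)\subset B(y,t),$$
$$B(y,qat)\subset B(y,b(t-2h))\subset B(y',b(t-h)).$$
A point outside $O$ lies outside $I$ or outside $I'$. Domination therefore gives
$$u(t-2h)\le(1-2\varepsilon)(u(t)+w(t)),\qquad u(qat)\le2D(u(t)+w(t)).\tag{2}$$

Suppose that $u(at)>(H/\varepsilon)w(t)$ for all $t\in[T/10,T]$. The second inequality in (2) gives $u(qat)\le4Du(at)$. Apply this at $t=q^iT/10$ for $0\le i<m$. Since $a\le3$, we obtain
$$0<u(aT)\le Hu(aT/10)\le Hu(T/2).$$
For $t\in[T/2,T]$ it follows that $w(t)\le\varepsilon u(T/2)\le\varepsilon u(t)$. The first inequality in (2) now gives $u(t-2h)\le(1-\varepsilon)u(t)$. Since $2nh\le T/2$, iteration yields
$$u(T/2)\le(1-\varepsilon)^nu(T)\le e^{-\varepsilon n}Hu(T/2)<u(T/2),$$
a contradiction. ∎

## 3. The qualitative theorem

The Lebesgue density theorem may fail for $\nu$. The following substitute always holds.

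**Lemma 2.** *Let $Z\subset Y$ be measurable and $C<\infty$. Let $a>2$, or let $a=1$ and $Y=\mathbb R^n$. Let $F$ be the set of $y\notin Z$ such that*
$$\nu(B(y,at)\setminus Z)\le C\nu(B(y,t)\cap Z)$$
*for arbitrarily small $t>0$. Then $\nu(F)=0$.*

*Proof.* Given $\zeta>0$, choose an open set $V\supset Y\setminus Z$ with $\nu(V\cap Z)<\zeta$. For each $y\in F$ choose a radius $t_y\le1$ as in the statement, with $B(y,t_y)\subset V$.

If $a>2$, the Vitali selection gives countably many disjoint balls $B(y_i,t_i)$ from this family such that each $B(y,t_y)$ meets one with $t_y\le(a-1)t_i$. The balls $B(y_i,at_i)$ then cover $F$, so
$$\nu(F)\le\sum_i\nu(B(y_i,at_i)\setminus Z)\le C\zeta .$$
In $\mathbb R^n$ with $a=1$, the Besicovitch covering theorem gives the same bound up to a dimensional factor. ∎

**Proof of Theorem A(a).** Fix rational parameters $\varepsilon,D,\lambda,R$ and $b\in(2,3]$, and put $a=(2+b)/2$. In the Euclidean case allow $b\in(1,3]$ and put $a=1$. Fix also a member $U$ of a countable base of $X$.

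Let $E$ be the set of $x$ such that $U\cap f^{-1}(f(x))=\{x\}$, $B(x,R)\subset U$, and $x$ is good at all scales $r\le R$. Countably many such sets cover the set in the theorem, so it suffices to decompose $E$.

Let $Z$ be the analytic set of points with at least two preimages in $U$. It is disjoint from $f(E)$. Suppose that $x,x'\in E$ satisfy
$$0<r:=d(x,x')/3\le R,\qquad \rho(f(x),f(x'))\le\delta\lambda r .$$
The balls $B(x,r)$ and $B(x',r)$ are disjoint subsets of $U$, so the intersection of their images lies in $Z$. By Lemma 1, some $0<t\le\lambda r$ satisfies
$$\nu(B(f(x),at)\setminus Z)\le(H/\varepsilon)\,\nu(B(f(x),t)\cap Z).$$

By Lemma 2, for every $x\in E$ outside a negligible set there is therefore an integer $k$ such that
$$\rho(f(x),f(x'))\ge\tfrac13\delta\lambda\,d(x,x')\qquad\text{for all }x'\in E\cap B(x,1/k).$$
Split the points with a given $k$ into countably many sets of diameter at most $1/k$. Then $f$ is bi-Lipschitz on each of these sets, and hence on its closure. ∎

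**Proof of Theorem A(b).** Let $S_1,S_2,\dots$ be the bi-Lipschitz pieces. By Lusin's theorem, there are disjoint compact sets $A_1,A_2,\dots$ covering $\nu$-almost all of $Y$, on each of which every $\mathbf 1_{f(S_i)}$ is continuous. We may assume that $A_j$ is nonempty and equals the support of $\nu|_{A_j}$. By compactness,
$$m_j(t):=\inf_{y\in A_j}\nu(A_j\cap B(y,t))>0\qquad(t>0).$$
Choose $c_k>0$ inductively so that
$$c_k\nu(A_k)\le2^{-k}c_j\,m_j\big(\operatorname{dist}(A_j,A_k)/k\big)\qquad(j<k).$$
Then $\nu'=\sum_kc_k\nu|_{A_k}$ is finite and has the same null sets as $\nu$.

Fix $y\in A_j$, $b\ge1$ and $k_0>\max(j,b)$. For small $t$, the ball $B(y,bt)$ misses all $A_k$ with $k<k_0$ and $k\ne j$. If it meets $A_k$ with $k\ge k_0$, then $t\ge\operatorname{dist}(A_j,A_k)/k$, and so $\nu'(A_k)\le2^{-k}\nu'(B(y,t))$. As $k_0$ is arbitrary,
$$\nu'(B(y,bt)\setminus A_j)=o\big(\nu'(B(y,t))\big).$$
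Now let $x\in S_i$ with $f(x)=y$. For small $t$, continuity gives $A_j\cap B(y,bt)\subset f(S_i)$. This set then lies in $f(B(x,L_ibt))$, where $L_i$ is the Lipschitz constant of $(f|_{S_i})^{-1}$. Hence $\Delta_b(x)=0$ for $\nu'$. ∎

**Proof of the Corollary.** First we check that (1) implies the new condition. It makes the lower density positive. Its left side is finite and $\mathcal H^s(f(X))<\infty$, so small balls about $f(x)$ have finite measure. Taking $t=\lambda_xr$ gives $\Delta_1(x)<\frac12$, and taking $t=\lambda_xr/3$ gives $\Delta_3(x)\le3^s/2$.

Now assume the new condition. The space $X$ is separable, and $\int N\,d\mathcal H^s\le\operatorname{Lip}(f)^s\mathcal H^s(X)$ by [8, 2.10.11]. So almost every fibre is finite.

Cover the relevant points $f(x)$ by the interiors of countably many balls $B$ of finite measure. Apply Theorem A(a) with target $\overline{f(X)\cup B}$ and $\nu=\mathcal H^s|_B$. We obtain countably many closed bi-Lipschitz pieces, and the complement $V$ of their union satisfies $\mathcal H^s(f(V))=0$.

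At almost every $x\in V$ the set $X\setminus V$ has zero upper density [8, 2.10.18–19]. At such a point,
$$\mathcal H^s(f(B(x,r)))\le\operatorname{Lip}(f)^s\,\mathcal H^s(B(x,r)\setminus V)=o(r^s).$$
This is incompatible with $\Delta_1(x)<\frac12$ and $\Theta^{*,s}(Y,f(x))>0$. Hence $\mathcal H^s(V)=0$. ∎

## 4. The quantitative theorem

Fix scales $r_j=2^jr_0$, $j\in\mathbb Z$. A set is *$r$-separated* if its distinct points are at distance at least $r$.

**Lemma 3.** *Let $F$ be a nonempty finite metric space. For each $j$, let $F_j\subset F$ be $r_j$-separated. Suppose that for each $z\in F_j$ there is $z'\in F$ with $r_j\le d(z,z')\le18r_j$. Then*
$$\sum_j\#F_j\le14(\#F-1).$$

*Proof.* Choose maximal $r_j$-separated sets $\mathcal N_j\subset F$ with $\mathcal N_{j+1}\subset\mathcal N_j$. For $z\in F_j$, choose $w,w'\in\mathcal N_{j-1}$ at distance less than $r_j/2$ from $z,z'$ respectively. The map $z\mapsto w$ is injective, and $0<d(w,w')<19r_j$.

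The set $\mathcal N_{j+6}$ is $64r_j$-separated. So if $w\in\mathcal N_{j+6}$, then $w'\notin\mathcal N_{j+6}$ and $w'$ determines $w$. Counting this case and the case $w\notin\mathcal N_{j+6}$ separately gives
$$\#F_j\le2(\#\mathcal N_{j-1}-\#\mathcal N_{j+6}).$$
The sum over $j$ telescopes. ∎

Take $\delta$ and $H$ from Lemma 1 with $a=1$. A pair $(x,x')$ is a *collision at scale $r$* if
$$8r<d(x,x')\le16r,\qquad\rho(f(x),f(x'))\le\delta\lambda r.$$
The collision is *good* if both points are good at scale $r$. On a set containing no collision at any scale $r_j$,
$$\rho(f(x),f(x'))\ge\tfrac1{16}\delta\lambda\,d(x,x').\tag{3}$$

**Proposition 4.** *Let $E\subset X$, and suppose that $f(E)$ or $E$ is doubling. There are countably many pairs $(A_i,A_i')$ of disjoint Borel sets such that every good collision in $E$, at any scale $r_j$, lies in some $A_i\times A_i'$, and*
$$\sum_i\nu(f(A_i\cup A_i'))\le C\mathcal E,$$
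*with $C$ as in Theorem B.*

*Proof.* Fix $j$ and write $r=r_j$ and $h=\delta\lambda r$. Among the points belonging to good collisions in $E$ at scale $r$, choose a maximal set $P_j$ such that distinct $p,q\in P_j$ satisfy
$$d(p,q)>4r\quad\text{or}\quad\rho(f(p),f(q))>h.$$
It is countable by separability. For $p\in P_j$ put
$$A_{j,p}=\{x:d(x,p)\le4r,\ \rho(f(x),f(p))\le h\},$$
$$A'_{j,p}=\{x:d(x,p)>4r,\ \rho(f(x),f(p))\le2h\}.$$
If $(x,x')$ is a good collision in $E$ at scale $r$, maximality gives $x\in A_{j,p}$ for some $p$. The triangle inequality then gives $x'\in A'_{j,p}$.

For each $p\in P_j$ choose a good collision $(p,p')$ at scale $r$, and set
$$O_{j,p}=f(B(p,r))\cap f(B(p',r))\cap B(f(p),\lambda r).$$
Since $2h\le\lambda r/10$, Lemma 1 with $T=\lambda r$ gives
$$\nu(f(A_{j,p}\cup A'_{j,p}))\le\nu(B(f(p),2h))\le(1+H/\varepsilon)\,\nu(O_{j,p}).$$
It therefore suffices to prove that
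$$\sum_j\sum_{p\in P_j}\mathbf 1_{O_{j,p}}(y)\le C\,(N(y)-1)_+\qquad(y\in Y).\tag{4}$$

We may assume that $F=f^{-1}(y)$ is finite and nonempty. Let $P_j(y)=\{p\in P_j:y\in O_{j,p}\}$. For each $p\in P_j(y)$ choose $z_p\in F\cap B(p,r)$ and $z_p'\in F\cap B(p',r)$. Then $6r\le d(z_p,z_p')\le18r$. Let $F_j$ be a maximal $r$-separated subset of $\{z_p:p\in P_j(y)\}$.

Every $p\in P_j(y)$ is within $2r$ of a point of $F_j$. Those within $2r$ of one given point have mutual distances at most $4r$. Their images are therefore $h$-separated, and they lie in $B(y,\lambda r)$.

If $f(E)$ is doubling, this bounds their number by a constant $M$. If $E$ is doubling, the same holds because they form an $h/\operatorname{Lip}(f)$-separated subset of a ball of radius $2r$. Thus $\#P_j(y)\le M\#F_j$, and Lemma 3 gives (4). ∎

**Lemma 5.** *Let $(A_i,A_i')$ be countably many pairs of disjoint Borel subsets of $X$, and put $\Sigma=\sum_i\nu(f(A_i\cup A_i'))$. For every $K\ge2$ there are Borel sets $S_1,\dots,S_K$, none of which meets both members of any pair, such that*
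$$\nu\Big(f\Big(X\setminus\bigcup_kS_k\Big)\Big)\le\frac{2\Sigma+\mathcal E}{\log_2K}.$$

*Proof.* For each $i$, delete from $X$ either $A_i$ or $A_i'$, independently and with equal probabilities. Let $S_1,\dots,S_K$ be independent copies of the remaining set.

Put $g=\sum_i\mathbf 1_{f(A_i\cup A_i')}$. A point of $f^{-1}(y)$ lies in $S_k$ with probability at least $2^{-g(y)}$. Let $P(y)$ be the probability that $y\in f(X\setminus\bigcup_kS_k)$, and let $\ell=\log_2K$.

- If $g(y)=0$, then $P(y)=0$.
- If $1\le g(y)\le\ell/2$, then $P(y)\le N(y)e^{-\sqrt K}\le N(y)/\ell$.
- If $g(y)>\ell/2$, then $P(y)\le1\le2g(y)/\ell$.

In all cases $P\le(2g+(N-1)_+)/\ell$. The event defining $P$ is jointly analytic in $y$ and the random choices, so Fubini's theorem applies. The required bound thus holds in expectation, and hence for some outcome. ∎

**Proof of Theorem B.** Every collision in $E$ is good. Apply Lemma 5 to the pairs from Proposition 4, and put $E_k=E\cap S_k$. These sets contain no collision at any scale $r_j$, so (3) holds on them. ∎

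## 5. Proof of Theorem C

**Step 1: sets with small image.** Let $G$ be the set of $x$ such that $U_j(x)\subset Q_0$ and $\theta(U_j(x))<\gamma$ for some $j$. We claim that
$$\nu(f(G))\le C_1\gamma|Q_0|.\tag{5}$$
If $\Lambda\le1$, the $j$-cube $Q$ containing such an $x$ has $\theta(Q)\le C_1\gamma$, and we sum over maximal such cubes.

If $\Lambda>1$, then $B(x,\Lambda2^j)\subset U_j(x)\subset B(x,(1+C_0)\Lambda2^j)$. By regularity,
$$\nu(f(B(x,\Lambda2^j)))\le C_1\gamma\,|B(x,\Lambda2^j/5)|.$$
These balls lie in $Q_0$, so the $5r$-covering lemma gives (5).

**Step 2: packing of bad cubes.** Call a $j$-cube $Q\subset Q_0$ *bad* if, for some $x\in Q$, the set $U_Q=U_j(x)$ is of one of two kinds:

1. $U_Q\not\subset Q_0$;
2. $U_Q\subset Q_0$, $\theta(U_Q)\ge\gamma$, and (ii) holds.

Fix one such $U_Q$ for each bad cube, regarding cubes of different generations as distinct. The set $U_Q$ has diameter at most $C2^j$ and is a union of at most $C$ $j$-cubes. We claim that
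$$\sum_{Q\text{ bad}}|Q|\le C(\gamma\eta)^{-2}|Q_0|.\tag{6}$$

Say that a bad $j$-cube $Q$ *straddles* a $k$-cube $R$, where $k\ge j$, if $U_Q$ meets both $R$ and its complement. Every point of $Q$ is then within $C2^j$ of both sets. By the small boundary property and regularity,
$$\sum_{Q\text{ straddles }R}|Q|\le C\sum_{j\le k}2^{(j-k)/C_0}|R|\le C|R|.\tag{7}$$
Taking $R=Q_0$ handles the first kind.

Take any finite family of cubes of the second kind, and list it in order of decreasing $j$. Select $Q$ unless it straddles one of the cubes making up $U_{Q'}$ for an earlier selected $Q'$. By (7), it suffices to bound the sum over the selected cubes.

Give a finite Borel partition $\mathcal P$ of $Q_0$ the energy $\sum_{A\in\mathcal P}|A|\theta(A)^2$, with $\theta=0$ on null sets. The energy lies in $[0,|Q_0|]$. If an atom $A$ is split into sets $A_i$, subadditivity gives $\sum_i|A_i|\theta(A_i)\ge|A|\theta(A)$. Hence
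$$\sum_i|A_i|\theta(A_i)^2-|A|\theta(A)^2\ge\sum_i|A_i|\big(\theta(A_i)-\theta(A)\big)^2.\tag{8}$$

Start with $\mathcal P=\{Q_0\}$ and treat the selected cubes in order. At the turn of $Q$, the selection rule ensures that $U_Q$ lies in a single atom. Split that atom into $U_Q$ and the rest, and then split $U_Q$ into its $j$-cubes.

By (ii), one of these cubes $R$ has $\theta(R)\ge\theta(U_Q)+2\gamma\eta$. By (8), the energy increases by at least $4\gamma^2\eta^2|R|\ge4\gamma^2\eta^2C_0^{-2}|Q|$. This proves (6).

**Step 3: conclusion.** Apply Section 4 with domain $Q_0$ and
$$E=Q_0\setminus G,\qquad r_j=(\Lambda+C_0)2^j,\qquad\lambda=(\Lambda+C_0)^{-1}.$$
Collisions occur only for $j<0$. If $x\in E$ lies in no bad $j$-cube, then $f(U_j(x))$ dominates $(f(x),2^j)$. Since $U_j(x)\subset B(x,r_j)$, the point $x$ is then good at scale $r_j$.

Take the pairs from Proposition 4. For each bad $j$-cube $Q$, add the pair
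$$\big(Q,\ \{x\in Q_0\setminus Q:\operatorname{dist}(x,Q)\le16r_j\}\big),$$
whose union has image of measure at most $C|Q|$. Every collision in $E$ now has its two points in opposite members of some pair.

As $j\to-\infty$, the sum of $\mathbf 1_{f(Q)}$ over the $j$-cubes $Q\subset Q_0$ increases to $N$. Hence $\mathcal E\le|Q_0|$, and (6) gives $\Sigma\le C(\gamma\eta)^{-2}|Q_0|$. Lemma 5, (3) and (5) complete the proof. ∎

## 6. Sharpness

### 6.1. The threshold 1/2

This example is classical. Let $X=\{0,1\}^{\mathbb N}$, with distance $2^{-n}$ between sequences whose longest common prefix has length $n$. Let $f:X\to\mathbb R$ be the binary value, and let $\nu$ be Lebesgue measure.

Fibres have at most two points. For small $t$, the set $f(B(x,2t))$ is an interval of length at least $t$ containing $f(x)$. So $\Delta_1\le\frac12$ and $\Delta_b\le b$ everywhere.

If $f(S)$ has positive measure, it has density arbitrarily close to $1$ in suitable dyadic intervals $J$. It then contains non-dyadic points on both sides of the midpoint of $J$, at distance $o(|J|)$. Their preimages are at distance $|J|$, so $f|_S$ is not bi-Lipschitz.

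### 6.2. The second half of (M) is needed

*There are compact spaces $X$ and $Y\subset\mathbb R$ of positive finite $\mathcal H^{1/2}$ measure, and a $1$-Lipschitz bijection $f:X\to Y$, such that $\Delta_1\equiv0$ for $\mathcal H^{1/2}|_Y$, but $f$ is bi-Lipschitz on no set of positive measure.*

**Construction.** For integers $2\le n_k\le k+1$, let $\pi_k$ be the probability on $\{\pm1,\dots,\pm n_k\}$ with $\pi_k(i)$ proportional to $n_k^{|i|}$. Note that $\pi_k(n_k)\ge\frac14$. Let $n_k\to\infty$ so slowly that $\sum_k\pi_k(1)=\infty$, and put $M_k=160n_{k+1}$.

A stage $k$ interval $J$ with mass $m$ and centre $c$ has *step* $h=m^2$ and length $|J|=4n_kh$. Start with one stage $1$ interval of mass $1$. The children of $J$ are the stage $k+1$ intervals with
$$\text{mass }\ \frac{m\pi_k(i)}{M_k},\qquad\text{centre }\ c+\Big(i+\frac l{20M_k}\Big)h\qquad(1\le|i|\le n_k,\ 1\le l\le M_k).$$
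Their lengths are at most $h/(40M_k)$, and the gaps between them are at least $h/(40M_k)$. The children with a given $i$ form *cluster $i$*, which lies within $h/10$ of $c+ih$.

Let $Y$ be the limit Cantor set and $\nu$ the limit measure. Let $X$ be the set $Y$ with the following metric: $d(x,x')=|J|$ if $x$ and $x'$ lie in opposite halves of some $J$, and $d(x,x')=|x-x'|$ otherwise. The triangle inequality holds because $\operatorname{dist}(J,Y\setminus J)\ge|J|$. Let $f$ be the identity.

**The measure $\nu$ is comparable to $\mathcal H^{1/2}$ in both metrics.** Let $A\subset Y$ have Euclidean diameter $t>0$, and let $J$ be the smallest interval of the construction containing $A$. Then $A$ meets at most $80M_kt/h$ children of $J$. Hence
$$\nu(A)\le m\min(1,80t/h)\le\sqrt{80t},$$
and so $\nu\lesssim\mathcal H^{1/2}$.

For the reverse bound, fix $J$ and a large $k_0$. Take the maximal clusters in $J$ of index $\pm n_k$, over all stages $k\ge k_0$. They are disjoint, and each satisfies $(\operatorname{diam}_d)^{1/2}\le4\cdot\text{mass}$. For each $k\ge k_0$, the rest of $J\cap X$ is covered by stage $k$ intervals $J'$ of total mass at most $2^{k_0-k}$. For these, $\sum|J'|^{1/2}\le2\sqrt{n_k}\,2^{k_0-k}\to0$. Thus $\mathcal H^{1/2}_d(J\cap X)\lesssim\nu(J)$.

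**We have $\Delta_1\equiv0$.** Suppose that $|x-x'|\le t$ and $d(x,x')>8t$. Then $x$ and $x'$ lie in opposite halves of some $J$ with $h\le t<n_kh/2$. These inequalities determine $J$ from $x$ and $t$, and its stage $k$ tends to infinity as $t\to0$.

Say $x$ lies in cluster $-i$, with $i>0$. Let $j>0$ be the largest index of a cluster meeting $[x-t,x+t]$. Then $t\ge(i+j-\frac15)h$. It follows that $j<n_k$ and that $[x-t,x+t]$ contains cluster $-(j+1)$. The proportion of $\nu([x-t,x+t])$ not covered by $f(B(x,8t))$ is therefore at most
$$\frac{n_k+\dots+n_k^j}{n_k^{j+1}}\le\frac1{n_k-1}\to0.$$

**There are no bi-Lipschitz pieces.** Points in clusters $1$ and $-1$ of $J$ have Euclidean distance at most $3h$ and $d$-distance $4n_kh$. So a bi-Lipschitz piece misses one of these clusters in every interval of every stage $k\ge k_1$, for some $k_1$. Its measure is at most $\prod_{k\ge k_1}(1-\pi_k(1))=0$.

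### 6.3. The number 2 in (M)

Take a rooted tree in which each vertex of generation $k\ge1$ has $4^k$ children, joined to it by edges of length $\frac1k-\frac1{k+1}$. Let $Y$ be the completion of the vertex set, and let $\partial\subset Y$ be the set of ends. Put $\tau(v)=\operatorname{dist}(v,\partial)$, which equals $1/k$ in generation $k$.

Give $\partial$ the uniform probability measure, and let $m_k$ be the mass of the ends below a vertex of generation $k$. Define $\nu$ by adding an atom of mass $2^{-k}m_k$ at each such vertex.

Let $Z=(\partial,\sqrt\rho)$. For each vertex $v$, let $Z_v$ be a finite $\tau(v)$-net, in the metric of $Z$, of $\partial\cap B(v,\sqrt{\tau(v)})$. Put
$$X=\{(y,y):y\in\partial\}\cup\bigcup_v\{v\}\times Z_v\subset Y\times Z,$$
with the maximum metric, and let $f$ be the projection to $Y$. Then $X$ is compact and all fibres are finite.

A bi-Lipschitz piece of the diagonal is uniformly separated, hence finite. So the diagonal is not decomposable. Nevertheless, $\Delta_b(x)=0$ for every $x=(y,y)$ and every $b<2$, as we now show.

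Let $\frac1k\le t<\frac1{k-1}$. The ball $B(y,t)$ contains the generation $k$ ancestor of $y$, so its measure is at least $2^{-k}m_k$. The closed subtree at the generation $k+1$ ancestor has measure at most $2\cdot4^{-k}m_k$.

Any point $v\in B(y,bt)$ outside this subtree satisfies $2/k-\tau(v)\le\rho(y,v)\le bt$. For small $t$ this gives $(1-b/2)t\le\tau(v)\le2t$. So $v$ is a vertex with $\rho(y,v)\le\sqrt{\tau(v)}$, and hence $v\in f(B(x,2t))$. The ratio defining $\Delta_b(x)$ is thus at most $2^{1-k}$.

### 6.4. The rate $1/\log K$

This is a variant of the four-corner Cantor set. Fix $L\ge1$, an integer $n\ge1$ and an even integer $M>2L+2$. For $y\in[0,1)$ let $e_i(y)\in\{0,1\}$ be the parity of $\lfloor M^iy\rfloor$, and put
$$\varphi_k=\sum_{i=1}^ke_iM^{1-i}.$$
Then $0\le\varphi_n-\varphi_k\le2M^{-k}$ for $k\le n$.

Work in $\mathbb R^2$ with the maximum norm, and let $E$ be the graph of $\varphi_n$. Let $X$ be the union of the sets $\overline{3J}\times\varphi_k(J)$, over $1\le k\le n$ and all half-open $M$-adic intervals $J\subset[0,1)$ of length $M^{1-k}$. Each such set consists of two segments. Let $f$ be the first coordinate and $\nu$ Lebesgue measure. Then $\mathcal E\le\mathcal H^1(X)\le6n$.

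Given $x\in E$ and $r\le2$, take the largest $k\le n$ with $r\le2M^{1-k}$. Then $\varphi_n-\varphi_k\le r$, so
$$f(B(x,r))\supset B(f(x),r/2).$$
Thus Theorem B applies with absolute constants.

Points of $E$ over the intervals $M^{-k}[2i,2i+1)$ and $M^{-k}[2i+1,2i+2)$ have horizontal distance at most $2M^{-k}$ and vertical distance at least $(M-2)M^{-k}$. The image of an $L$-bi-Lipschitz piece of $E$ therefore meets at most one interval of each such pair, for every $k\le n$. So this image has measure at most $2^{-n}$.

Given $K\ge2$, take $n=\lceil\log_2K\rceil+1$. Any $K$ such pieces then leave a set whose image has measure at least
$$\frac12\ge\frac{\mathcal E}{36\log_2K}.$$

### 6.5. Doubling in Theorem B

Let $f:S^n\to\mathbb{RP}^n$ be the quotient map, with geodesic metrics, and let $\nu$ be normalised volume. Then $f(B(x,r))=B(f(x),r)$ and $\mathcal E=1$.

An $L$-bi-Lipschitz piece $S$ satisfies $\operatorname{dist}(S,-S)\ge\pi/(L+1)$. By concentration of measure on the sphere, $\nu(f(S))\to0$ uniformly over such $S$ as $n\to\infty$. So no bound independent of the doubling constants is possible.
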